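\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\LAB}{\textsc{LAB}}
\newcommand{\RM}{\textsc{RunningMax}}
\newcommand{\Balance}{\textsc{Balance}}
\newcommand{\ALG}{\mathsf{ALG}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\ADVICE}{\mathsf{ADVICE}}

\title{Short Proofs for Online Bipartite Fractional Matching with Advice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In online bipartite fractional matching with advice, each arrival comes with a suggested allocation that may or may not be good. Choo, Jin, and Shin (NeurIPS 2025) proved a robustness-consistency tradeoff for their algorithm \textsc{LearningAugmentedBalance} in the vertex-weighted setting. We give a short, self-contained proof of their theorem, with the same algorithm, the same ratios, and arbitrary fractional advice. The penalty used by the algorithm turns out to maximize a concave function over a shrinking interval, so consistency follows from one telescoping sum. We also give a one-page proof of the better online tradeoff that Lindermayr, Megow, and Paul (2026) obtained with a different algorithm. Both proofs carry over to fractional AdWords.
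\end{abstract}

\section{Introduction}

Online bipartite matching models the assignment of a stream of requests, such as ad impressions, to resources that are known in advance \cite{KVV90,MSVV07}. In the vertex-weighted fractional version, requests may be split and resources differ in value. The best possible competitive ratio is $1-1/e$, and it is attained by \Balance{} \cite{KP00,BJN07}.

A forecast can help an algorithm do better, but it can also mislead. Learning-augmented algorithms \cite{MNS12,LV21} are therefore judged by two ratios: \emph{robustness}, measured against the offline optimum, and \emph{consistency}, measured against the advice. Choo, Jin, and Shin \cite{CJS25} designed \textsc{LearningAugmentedBalance} (\LAB{}), whose tradeoff between the two dominates that of choosing at random between \Balance{} and the advice.

Although \LAB{} is easy to state, its analysis is long. Consistency is first proved for integral advice. The extension to fractional advice takes ten more lemmas, which cut the state space into three regions and deform the trajectory of an offline vertex into a normal form. This leads us to ask: \emph{Is there a direct reason for the tradeoff that applies to all advice at once?}

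\subsection{Our contributions}

We give such a reason, and with it a new proof of the main theorem of \cite{CJS25}.

\begin{theorem}[\cite{CJS25}]\label{thm:lab}
Let $\lambda\in[0,1]$. In vertex-weighted online bipartite fractional matching with fractional advice, \LAB{} with parameter $\lambda$ has robustness $r(\lambda)$ and consistency $c(\lambda)$, where
\[
r(\lambda):=1-e^{\lambda-1}-(e^{\lambda-1}-\lambda)\ln(1-\lambda e^{1-\lambda})-\lambda(1-\lambda),
\qquad c(\lambda):=1+\lambda-e^{\lambda-1},
\]
and $r(1)=0$ by continuity.
\end{theorem}

The new observation is that the penalty of an offline vertex is the maximizer of a concave function, over an interval that shrinks as the vertex fills. The maximum value is a potential, and telescoping it proves consistency. This replaces the integral case, the regions, and the deformation of trajectories. For robustness we keep the outline of \cite{CJS25} and shorten the calculus by working with the inverse of the penalty, which is an elementary function.

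If the algorithm may be changed, a better tradeoff is known. Lindermayr, Megow, and Paul \cite{LMP26} achieve consistency $1+R+\ln(1-R)$ at robustness $R\in[0,1-1/e]$. With $R=1-e^{\lambda-1}$, their result reads as follows.

\begin{theorem}[\cite{LMP26}]\label{thm:rm}
In the setting of Theorem~\ref{thm:lab}, some online algorithm has robustness $1-e^{\lambda-1}$ and consistency $c(\lambda)$.
\end{theorem}

We prove this as well, using an algorithm that satisfies both dual conditions by definition. All that is left to check is that no offline vertex overflows. Since $r(\lambda)\le 1-e^{\lambda-1}$, a reader who wants only the existence of an algorithm with the ratios of Theorem~\ref{thm:lab} can take this second route.

\subsection{Related work}

\paragraph{Learning-augmented algorithms for online matching.}
Advice in the form of a suggested allocation was studied for AdWords in \cite{MNS12}, for Display Ads in \cite{SE23}, and for two-stage matching in \cite{JM22}. The work closest to ours, besides \cite{CJS25}, is \cite{LMP26}. It solves a convex program in each stage, with history-dependent penalties calibrated against a safety curve. The analysis treats $k$ stages with integral predictions and is then adapted to the online limit and to fractional predictions. That algorithm is not \LAB{}, so its guarantee does not give Theorem~\ref{thm:lab} as stated. Section~\ref{sec:rm} shares with \cite{LMP26} the idea of tying the penalty to the dual value accumulated so far, but it needs no safety curve, convex program, or separate treatment of full vertices. We do not reprove their $k$-stage results.

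\paragraph{Online matching and online learning.}
Our primal-dual lemma is standard \cite{BJN07,DJK13}, and its two conditions are those used in \cite{CJS25}. For convex duality in online allocation, see \cite{DJ12,FN25,NU26}. The telescoping step is the be-the-leader argument from online learning \cite{KV05}. Computing the allocation from the increase of a dual variable, as we do in Section~\ref{sec:rm}, appears earlier in \cite{WW15}. None of the proofs below relies on a result from these papers.

\paragraph{Paper outline.}
Section~\ref{sec:prelim} sets up the model and the primal-dual lemma. Sections~\ref{sec:lab} and~\ref{sec:rm} prove Theorems~\ref{thm:lab} and~\ref{thm:rm}, independently of each other. Section~\ref{sec:adw} treats AdWords, and Section~\ref{sec:end} concludes.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Online bipartite matching.}
A bipartite graph $(U\cup V,E)$ has offline vertices $u\in U$ with weights $w_u\ge0$. The vertices $v\in V$ arrive in sequence. On seeing the neighborhood $N(v)$, the algorithm fixes amounts $x_{u,v}\ge0$ for $u\in N(v)$. The result must be a fractional matching, meaning that the total at each vertex is at most $1$. Its value is $\ALG:=\sum_{(u,v)\in E}w_ux_{u,v}$.

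\paragraph{Advice and performance measures.}
The advice is a fractional matching $a$, whose entries $a_{u,v}$ are revealed together with $v$. Let $\ADVICE$ be its value, and let $\OPT$ be the largest value of a fractional matching. An algorithm is \emph{$r$-robust} if $\ALG\ge r\cdot\OPT$ on every input, and \emph{$c$-consistent} if $\ALG\ge c\cdot\ADVICE$ on every input.

\paragraph{Notation.}
Throughout, $z^+:=\max\{z,0\}$ and
\[
q:=e^{\lambda-1},\qquad \delta:=q-\lambda=1-c(\lambda).
\]
Note that $\delta>0$ for $\lambda<1$. When an offline vertex $u$ is fixed, we list its neighbors as $v_1,\dots,v_k$ in order of arrival and write $x_i:=x_{u,v_i}$ and $a_i:=a_{u,v_i}$. The partial sums are $X_i:=\sum_{j\le i}x_j$ and $A_i:=\sum_{j\le i}a_j$.

\paragraph{Primal-dual analysis.}
Numbers $p_{u,v}\in[0,1]$, one per edge, are \emph{prices} for $x$ if there are $\beta_v\ge0$ such that
\begin{enumerate}
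\item[(P1)] $w_u(1-p_{u,v})\le\beta_v$ on every edge, with equality if $x_{u,v}>0$; and
\item[(P2)] $\sum_u x_{u,v}=1$ whenever $\beta_v>0$.
\end{enumerate}
For fixed $u$, write $p_i:=p_{u,v_i}$ and $\alpha_u:=\sum_i p_ix_i$.

\begin{lemma}\label{lem:pd}
Suppose that the output of an algorithm always has prices such that, for every $u\in U$,
\begin{align}
\alpha_u+1-p_i&\ge r\quad\text{for all }i,\tag{R}\label{eq:R}\\
\textstyle\alpha_u+\sum_i a_i(1-p_i)&\ge c\,A_k.\tag{C}\label{eq:C}
\end{align}
Then the algorithm is $r$-robust and $c$-consistent.
\end{lemma}
\begin{proof}
Split each $w_ux_{u,v}$ into its fractions $p_{u,v}$ and $1-p_{u,v}$. By (P1) and (P2), for any fractional matching $y$,
\[
\ALG=\sum_u w_u\alpha_u+\sum_v\beta_v\ \ge\ \sum_u w_u\Big(\alpha_u+\sum_v y_{u,v}(1-p_{u,v})\Big).
\]
Taking $y=a$ gives consistency. For robustness, take $y$ optimal and use $\alpha_u\ge\sum_v y_{u,v}\alpha_u$.
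\end{proof}

\section{Vertex-weighted matching with advice}\label{sec:lab}

\paragraph{Algorithm description.}
We recall \LAB{} from \cite{CJS25}. Let $W$ be the inverse of $y\mapsto ye^y$ on $[-1,\infty)$, and define
\[
f_0(z):=\begin{cases}0,&z<0,\\ \min\{qe^z,1\},&z\ge0,\end{cases}
\qquad
f_1(z):=\begin{cases}\delta/(1-z),&0\le z<\lambda/q,\\ -\lambda/W(-\lambda e^{1-\lambda-z}),&\lambda/q\le z\le1.\end{cases}
\]
For $\lambda=0$, the formula for $f_1$ is read as its limit $e^{z-1}$. Extending $f_0$ by zero lets us write the penalty of \cite{CJS25} as the single expression
\[
f(A,X):=\max\{f_0(X-A),\,f_1(X)\}.
\]
When $v$ arrives, the \emph{score} of $u\in N(v)$ is $w_u(1-f(A,X))$. Here $A$ is the total advice for $u$, including $a_{u,v}$, and $X$ is the amount that $u$ currently holds. The algorithm pours $v$ continuously into non-full neighbors of highest score, until $v$ is used up or all its neighbors are full. (Our proof also allows it to stop once all scores are zero.)

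For $\lambda=1$, the penalty is $0$ if $X<A$ and $1$ otherwise. Among vertices of positive weight, those behind the advice are thus served first. By induction, their total deficit when $v$ arrives is at most $\sum_ua_{u,v}\le1$, so it is cleared. Hence $\ALG\ge\ADVICE$, which is all that Theorem~\ref{thm:lab} claims for $\lambda=1$.

From now on, let $\lambda<1$. We construct prices in Section~\ref{sec:prices}, verify \eqref{eq:R} in Section~\ref{sec:rob}, and verify \eqref{eq:C} in Section~\ref{sec:con}. Theorem~\ref{thm:lab} then follows from Lemma~\ref{lem:pd}.

\subsection{Primal-dual analysis}\label{sec:prices}

\paragraph{Properties of the penalty.}
Define the convex function
\[
G(p):=\int_0^p\big(\ln(s/q)\big)^+\,ds=\begin{cases}0,&0\le p\le q,\\ p\ln(p/q)-p+q,&q\le p\le1.\end{cases}
\]

\begin{lemma}\label{lem:f1}
The function $f_1$ is continuous and piecewise smooth, and it increases from $\delta$ to $1$. Moreover:
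\begin{enumerate}
\item[(a)] $G(p)+p(1-z)=\delta$ for $p=f_1(z)$;
\item[(b)] $f_1'\ge f_1$ on each piece;
\item[(c)] $\int_0^1f_1=r(\lambda)\le1-q$.
\end{enumerate}
\end{lemma}
\begin{proof}
Solving the equation in (a) for $z$ gives $z=\varphi(p)$, where
\[
\varphi(p):=\begin{cases}1-\delta/p,&\delta\le p\le q,\\ \ln(p/q)+\lambda/p,&q\le p\le1,\end{cases}
\qquad
p\,\varphi'(p)=\begin{cases}\delta/p,&\delta<p<q,\\ 1-\lambda/p,&q<p<1.\end{cases}
\]
So $0<p\varphi'(p)\le1$, and $\varphi$ increases continuously through $\varphi(\delta)=0$, $\varphi(q)=\lambda/q$, and $\varphi(1)=1$. Its inverse is $f_1$. This is clear on the first piece. On the second, $z=\varphi(p)$ implies that $y=-\lambda/p\ge-1$ satisfies $ye^y=-\lambda e^{1-\lambda-z}$. This proves the first sentence and (a), and $p\varphi'(p)\le1$ gives (b). Next,
\[
\int_0^1f_1=\int_\delta^1p\,\varphi'(p)\,dp=\delta\ln(q/\delta)+1-q-\lambda(1-\lambda)=r(\lambda).
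\]
It remains to show $\ln(q/\delta)\le s$, where $s:=\lambda(1-\lambda)/\delta$. Taylor's theorem gives $\delta\le(1-\lambda)^2/2$, so $s^2/2\ge\lambda^2/\delta$. Therefore $e^s\ge1+s+s^2/2\ge1+\lambda/\delta=q/\delta$.
\end{proof}

In particular, $f$ is non-decreasing in $X$ and non-increasing in $A$, and $f(A,1)=1$.

\paragraph{Construction of prices.}
Since $f_0$ jumps at $0$, the neighbors that receive flow from $v$ need not end with equal scores, a point passed over in \cite[Section~3.1]{CJS25}. We therefore allow a price to lie inside the jump. Let $f_0(D^-)$ denote the left limit of $f_0$ at $D$.

\begin{lemma}\label{lem:prices}
The output of \LAB{} has prices such that, for every $u$ and $i$,
\[
p_i=\max\{s_i,f_1(X_i)\}\quad\text{for some } s_i\in[f_0(D_i^-),f_0(D_i)],\qquad\text{where } D_i:=X_i-A_i.
\]
\end{lemma}
\begin{proof}
Let $\beta_v$ be the highest score in $N(v)$ at the end of the iteration of $v$, or $0$ if $N(v)$ is empty. If $\beta_v>0$, then some neighbor is not full, so (P2) holds. Now let $v=v_i$ be a neighbor of $u$. If $x_i=0$, then $s_i:=f_0(D_i)$ satisfies (P1).

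Suppose $x_i>0$. Scores only fall during an iteration, so $u$ had score at least $\beta_v$ while it was being filled. Hence $w_u(1-\max\{s,f_1(X_i)\})$ is at least $\beta_v$ at $s=f_0(D_i^-)$. It is at most $\beta_v$ at $s=f_0(D_i)$. Choose $s_i$ in between to get equality.
\end{proof}

\subsection{Robustness analysis}\label{sec:rob}

\begin{lemma}
These prices satisfy \eqref{eq:R} with $r=r(\lambda)$.
\end{lemma}
\begin{proof}
Fix $u$ and $i$. For $j\le i$ and $z<X_j$, we have $p_j\ge f(A_j,z)\ge f(A_i,z)$. Thus $\alpha_u\ge\int_0^{X_i}f(A_i,z)\,dz$. Also, $p_i\le f_1(X_i)$ or $p_i\le f_0(D_i)$. In the first case, Lemma~\ref{lem:f1} gives
\[
\alpha_u+1-p_i\ge\int_0^{X_i}f_1+\int_{X_i}^1f_1'\ge\int_0^1f_1=r(\lambda).
\]
In the second case $D_i\ge0$, because $p_i\ge\delta>0$. Since $f_0'\le f_0$ almost everywhere on $(0,1)$,
\[
\alpha_u+1-p_i\ge\int_0^{D_i}f_0+1-f_0(D_i)\ge1-f_0(0)=1-q\ge r(\lambda).\qedhere
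\]
\end{proof}

\subsection{Consistency analysis}\label{sec:con}

\begin{lemma}\label{lem:con}
These prices satisfy \eqref{eq:C} with $c=c(\lambda)$.
\end{lemma}
\begin{proof}
Fix $u$. For $0\le i\le k$, define
\[
F_i(p):=pD_i-G(p),\qquad M_i:=\max\{F_i(p): f_1(X_i)\le p\le1\}.
\]
The function $F_i$ is concave, with derivative $D_i-(\ln(p/q))^+$. Its set of maximizers on $[0,1]$ is therefore $\{0\}$ if $D_i<0$, the interval $[0,q]$ if $D_i=0$, and $\{\min\{qe^{D_i},1\}\}$ if $D_i>0$. In all cases this set is $[f_0(D_i^-),f_0(D_i)]$, so it contains $s_i$. By concavity, $p_i=\max\{s_i,f_1(X_i)\}$ maximizes $F_i$ on $[f_1(X_i),1]$.

As $p_i\ge f_1(X_i)\ge f_1(X_{i-1})$, the price $p_i$ is also a candidate in the maximum defining $M_{i-1}$. Hence
\[
M_i=F_i(p_i)=F_{i-1}(p_i)+p_i(x_i-a_i)\le M_{i-1}+p_i(x_i-a_i).
\]
Sum over $i$, noting that $M_0\le0$ because $D_0=0$. With $P:=f_1(X_k)\ge\delta$, Lemma~\ref{lem:f1}(a) and $A_k\le1$ give
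\[
\sum_ip_i(x_i-a_i)\ge M_k\ge F_k(P)=P(1-A_k)-\delta\ge-\delta A_k.
\]
Adding $A_k$ to both sides yields \eqref{eq:C} with $c=1-\delta$.
\end{proof}

This completes the proof of Theorem~\ref{thm:lab}.

\section{The improved tradeoff}\label{sec:rm}

We now prove Theorem~\ref{thm:rm}. For $\lambda=1$ it suffices to follow the advice, so let $\lambda<1$. Offline vertices of weight zero are discarded.

\paragraph{Intuition.}
With $r=1-q$, condition \eqref{eq:R} asks that $\alpha_u+q$ be at least every price of $u$. If the advice assigns all of $u$ to $v_j$, then \eqref{eq:C} asks that $\alpha_u+q\ge p_j+\lambda$. We let $u$ take just enough flow to meet these requirements, and for fractional advice we average over $j$.

\paragraph{Algorithm description.}
The algorithm \RM{} chooses prices first and derives the allocation from them. Given the prices $p_1,\dots,p_i$ of a vertex $u$, put $T_0:=q$ and
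\[
m_i:=\max\{q,p_1,\dots,p_i\},\qquad
T_i:=m_i+\sum_{j=1}^i a_j(p_j+\lambda-m_i)^+,\qquad
x_i:=\frac{T_i-T_{i-1}}{p_i}.
\]
Since $A_i\le1$, the expression for $T_i$ is non-decreasing in $m_i$, so $T_i\ge T_{i-1}$. If $p_i\le\delta$, then $T_i=T_{i-1}$ and we take $x_i=0$. Thus $x_i$ is a nonnegative continuous function of $p_i\in[0,1]$.

When $v$ arrives, consider the prices $p_{u,v}=(1-\beta/w_u)^+$ for $\beta\ge0$. The resulting total $\sum_ux_{u,v}$ is continuous in $\beta$ and vanishes for large $\beta$. If it is at most $1$ at $\beta=0$, use $\beta_v=0$. Otherwise, use a value $\beta_v$ at which it equals $1$. Then (P1) and (P2) hold.

\subsection{Primal-dual analysis}

The following lemma will show that the offline capacities are respected.

\begin{lemma}\label{lem:cap}
Let $p_1,\dots,p_k\in[0,1]$ and $j\in\{0,\dots,k\}$. Define $Y_0:=q$ and $Y_i:=\max\{Y_{i-1},\,p_i+\lambda\mathbf 1[i=j]\}$. Then
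\[
S:=\sum_{i:\,Y_i>Y_{i-1}}\frac{Y_i-Y_{i-1}}{p_i}\le1.
\]
\end{lemma}
\begin{proof}
A term with $i\ne j$ has $p_i=Y_i\le1$, so it equals $1-Y_{i-1}/Y_i\le\ln(Y_i/Y_{i-1})$. If there is no term with $i=j$, this gives $S\le\ln(1/q)=1-\lambda$.

Otherwise, write $y:=Y_{j-1}\in[q,1]$, $p:=p_j$, $t:=Y_j=p+\lambda$, and $\tau:=\min\{t,1\}$. Bounding the terms before and after $j$ as above, and using $\ln(y/\tau)\le y/\tau-1$, we get
\[
S\le\ln\frac yq+\frac{t-y}{p}+\ln\frac1\tau\le1-\lambda+\Big(\frac{t-y}{p}-\frac{\tau-y}{\tau}\Big).
\]
If $t\ge1$, the bracket equals $y-(y-\lambda)/p$, which is at most $\lambda$ since $y\ge q\ge\lambda$. If $t<1$, it equals $\lambda(t-y)/(pt)$. This is again at most $\lambda$, because
\[
t-pt=(p+\lambda)(1-p)\le\Big(\frac{1+\lambda}{2}\Big)^2\le e^{\lambda-1}\le y.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rm}]
Fix $u$ and the prices produced by the run. Let $a_0:=1-A_k$, and write $Y_i^{(j)}$ for the sequence in Lemma~\ref{lem:cap}. It equals $\max\{m_i,p_j+\lambda\}$ if $1\le j\le i$, and $m_i$ otherwise. Hence $T_i=\sum_{j=0}^ka_jY_i^{(j)}$. So $X_k$ is a convex combination of sums $S$ as in the lemma, and $X_k\le1$. The output is therefore a fractional matching.

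By construction, $\alpha_u=T_k-q$. Since $T_k\ge p_i$ for all $i$, condition \eqref{eq:R} holds with $r=1-q$. Finally,
\[
\alpha_u=\sum_{j=0}^ka_j\big(Y_k^{(j)}-q\big)\ge\sum_{j=1}^ka_j(p_j-\delta),
\]
which is \eqref{eq:C} with $c=1-\delta$. Now apply Lemma~\ref{lem:pd}.
\end{proof}

\section{Extension to AdWords}\label{sec:adw}

In fractional AdWords, each edge has a bid $b_{u,v}>0$. The objective is $\sum b_{u,v}x_{u,v}$, and the constraint at $u$ is $\sum_vb_{u,v}x_{u,v}\le B_u$ for a budget $B_u>0$. Both theorems are known in this setting \cite{CJS25,LMP26}, and our proofs cover it after a change of units.

Replace $w_u$ by $b_{u,v}$ in the scores, in the prices, and in (P1). For fixed $u$, measure flow as a share of the budget: $x_i:=b_{u,v_i}x_{u,v_i}/B_u$, and likewise $a_i$ and $y_i$. The display in Lemma~\ref{lem:pd} becomes
\[
\ALG=\sum_uB_u\alpha_u+\sum_v\beta_v\ge\sum_uB_u\Big(\alpha_u+\sum_iy_i(1-p_i)\Big),
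\]
where $\sum_iy_i\le1$ for each $u$. So \eqref{eq:R} and \eqref{eq:C} again suffice. The prices are constructed as before, and the remaining arguments involve only the numbers $x_i,a_i,p_i$ of a single offline vertex.

\section{Conclusion and Open Problems}\label{sec:end}

The consistency of \LAB{} comes from a single potential, and the identity in Lemma~\ref{lem:f1}(a) explains its penalty: $f_1$ is the floor on prices for which the final bound in Lemma~\ref{lem:con} equals $-\delta$ at $A_k=1$. Choosing prices before allocations gives the better tradeoff of \cite{LMP26} with equally little work.

Neither proof shows that a tradeoff is optimal. It would be interesting to know whether Theorem~\ref{thm:rm} is tight for vertex-weighted instances. We also leave open whether either argument can recover the stronger guarantee of \cite{CJS25} for unweighted graphs and extend it to fractional advice.

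\begin{thebibliography}{MSVV07}

\bibitem[BJN07]{BJN07} N.~Buchbinder, K.~Jain, and J.~Naor. Online primal-dual algorithms for maximizing ad-auctions revenue. In \emph{ESA}, 2007.

\bibitem[CJS25]{CJS25} D.~Choo, B.~Jin, and Y.~Shin. Learning-augmented online bipartite fractional matching. In \emph{NeurIPS}, 2025. arXiv:2505.19252.

\bibitem[DJ12]{DJ12} N.~R. Devanur and K.~Jain. Online matching with concave returns. In \emph{STOC}, 2012.

\bibitem[DJK13]{DJK13} N.~R. Devanur, K.~Jain, and R.~D. Kleinberg. Randomized primal-dual analysis of RANKING for online bipartite matching. In \emph{SODA}, 2013.

\bibitem[FN25]{FN25} Y.~Feng and R.~Niazadeh. Batching and optimal multistage bipartite allocations. \emph{Management Science}, 2025.

\bibitem[JM22]{JM22} B.~Jin and W.~Ma. Online bipartite matching with advice: Tight robustness-consistency tradeoffs for the two-stage model. In \emph{NeurIPS}, 2022.

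\bibitem[KP00]{KP00} B.~Kalyanasundaram and K.~R. Pruhs. An optimal deterministic algorithm for online $b$-matching. \emph{Theoretical Computer Science}, 233, 2000.

\bibitem[KV05]{KV05} A.~Kalai and S.~Vempala. Efficient algorithms for online decision problems. \emph{Journal of Computer and System Sciences}, 71(3), 2005.

\bibitem[KVV90]{KVV90} R.~M. Karp, U.~V. Vazirani, and V.~V. Vazirani. An optimal algorithm for on-line bipartite matching. In \emph{STOC}, 1990.

\bibitem[LMP26]{LMP26} A.~Lindermayr, N.~Megow, and L.~Paul. Consistency--robustness tradeoffs for online bipartite allocation with multiple stages. arXiv:2609.15837, 2026.

\bibitem[LV21]{LV21} T.~Lykouris and S.~Vassilvitskii. Competitive caching with machine learned advice. \emph{Journal of the ACM}, 68(4), 2021.

\bibitem[MNS12]{MNS12} M.~Mahdian, H.~Nazerzadeh, and A.~Saberi. Online optimization with uncertain information. \emph{ACM Transactions on Algorithms}, 8(1), 2012.

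\bibitem[MSVV07]{MSVV07} A.~Mehta, A.~Saberi, U.~Vazirani, and V.~Vazirani. AdWords and generalized online matching. \emph{Journal of the ACM}, 54(5), 2007.

\bibitem[NU26]{NU26} R.~Niazadeh and R.~Udwani. Modern primal-dual frameworks for prior-free online resource allocation. arXiv:2606.15501, 2026.

\bibitem[SE23]{SE23} F.~Spaeh and A.~Ene. Online ad allocation with predictions. In \emph{NeurIPS}, 2023.

\bibitem[WW15]{WW15} Y.~Wang and S.~C.-w. Wong. Two-sided online bipartite matching and vertex cover: Beating the greedy algorithm. In \emph{ICALP}, 2015.

\end{thebibliography}

\end{document}
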